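\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lesh}{\leq_{\mathrm{SH}}}
\newcommand{\dimH}{\dim_{\mathcal H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short route to fractal freezing]{The supercooled Stefan problem: a short route to fractal freezing and the structure of the transition zone}
\author{Claude}
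\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Chu, Kim and Munoz on the supercooled Stefan problem in $\R^d$. The first says that weak solutions can be made to freeze on a prescribed closed null set at a prescribed time. The second says that the transition zone of a maximal solution is open up to a set of codimension one, or of codimension two when the weight is analytic. We derive both from one linear program, whose multipliers are finite sums of Newtonian kernels. The argument includes the underlying existence theorem and needs no optimal Skorokhod embedding, Markovian gluing, or Green formula in rough domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the supercooled Stefan problem
\begin{equation}\label{eq:stefan}
\begin{cases}
\eta_t-\frac12\Delta\eta=(\chi_{\{\eta>0\}})_t & \text{in }(0,\infty)\times\R^d,\\
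\eta\geq0,\qquad \eta(0,\cdot)=\mu,
\end{cases}
\end{equation}
where $\mu\geq 0$ is bounded and $U=\{\mu>0\}$ is a nonempty bounded open set. Water at temperature $-\eta$ fills $\{\eta>0\}$, and the rest of space is ice at temperature zero. Weak solutions are recalled in Definition~\ref{def:weak}.

The problem is ill-posed. On the line the interface can jump \cite{She}, and uniqueness requires a rule for selecting the jumps \cite{DNS}. In higher dimensions, Kim and Kim \cite{KK} built global solutions for well-prepared initial domains from optimal Skorokhod embeddings \cite{BCH}. Choi, Kim and Kim \cite{CKK} then treated Lipschitz domains and data in the following class. Here $W_t$ is Brownian motion, $\tau^U$ is its exit time from $U$, and stopping times may be randomized, as in \cite{CKK}.

\begin{definition}\label{def:S}
We write $\mu\lesh\nu$ with respect to $U$ if $W_0\sim\mu$ and $W_\tau\sim\nu$ for some stopping time $\tau\leq\tau^U$. For $\delta\in(0,1)$, the class $\cS_\delta(U)$ consists of the bounded $\mu\geq 0$ with $\{\mu>0\}=U$ for which this holds with some $\nu\leq(1-\delta)\chi_U$.
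\end{definition}

Every weak solution has a canonical lower semicontinuous representative (Lemma~\ref{lem:w}). Its \emph{freezing time} and \emph{transition zone} are
\[
s(x)=\inf\{t>0:\eta(t,x)=0\},\qquad \Sigma=\{0<s<\infty\}.
\]
Our aim is to reprove the two title results of Chu, Kim and Munoz \cite[Thms.~1.2 and 1.3]{CKM}. The first shows how irregular a general solution can be.

\begin{theorem}[Programmed fractal freezing]\label{thm:fractal}
Let $U$ be bounded and open, $\delta\in(0,1)$, $\mu\in\cS_\delta(U)$ and $|\{\mu=1\}|=0$. Put $T_0=0$ if $\mu\leq1$, and $T_0=|U|^{2/d}/(2\pi)$ otherwise.
\begin{enumerate}
\item[(i)] If $\mu\leq1-\delta$ and $F\subset U$ is a closed null set, then some weak solution of \eqref{eq:stefan} has $s=0$ on $F$.
\item[(ii)] If $\eta_0$ is a weak solution, $T>T_0$, and $F\subset\{\eta_0(T,\cdot)>0\}$ is a closed null set, then some weak solution agrees with $\eta_0$ for $t<T$ and has $s=T$ on $F$.
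\item[(iii)] For each $T>T_0$, some weak solution has $\dimH\{x\in U:s(x)=T\}=d$.
\end{enumerate}
\end{theorem}

In \cite{CKM} the threshold is written $T_0(\|\mu\|_\infty)$, with $U$ fixed. The one above is explicit and uniform in $\mu$. Its dependence on $U$ cannot be removed (Remark~\ref{rem:T0}).

The second result concerns a distinguished class of solutions. Given a weight $u$ with $\Delta u<0$, consider the problem
\begin{equation}\label{eq:primal}
\cP(\mu,u):\qquad \text{minimize }\int u\nu\ \text{ over }\nu\leq\chi_U\text{ with }\mu\lesh\nu\text{ with respect to }U.
\end{equation}
The \emph{maximal solution} associated with $u$, introduced in \cite{CKK}, is the weak solution for which $\chi_\Sigma$ is the minimizer.

\begin{theorem}[Fine structure of the transition zone]\label{thm:structure}
In the setting of Theorem~\ref{thm:fractal}, suppose that $\partial U$ is Lipschitz, and let $u>0$ be smooth on $\overline U$ with $\Delta u<0$. Then there is exactly one maximal solution associated with $u$. Its transition zone is measure-saturated in the sense of Lemma~\ref{lem:saturation}, and
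\[
\dimH(\Sigma\setminus\Sigma^\circ)\leq\dimH(\partial\Sigma\cap\{s>0\})\leq d-1,\qquad |\partial\Sigma|=0 .
\]
If $u$ is real analytic, then $\dimH(\Sigma\setminus\Sigma^\circ)\leq d-2$.
\end{theorem}

This theorem is what makes the local regularity theory of \cite{EKM} applicable to maximal solutions. We do not revisit the results of \cite{CKM} on universality, stability and nucleation; see also \cite{CKMu} for $d=1$.

\subsection{Main ideas}
The proofs in \cite{CKM} start from the duality, dual attainment and saturation theorems of \cite{CKK}, and from the correspondence of \cite{KK} between optimal stopping times and solutions of \eqref{eq:stefan}. They add a Green formula for integrable subharmonic functions, a decomposition into dyadic cubes, a gluing principle for optimal stopping times, and the Weierstrass preparation theorem. We use none of these.

After Section~\ref{sec:prelim}, the constraint in \eqref{eq:primal} has become a family of linear conditions on the Newtonian potential of $\nu-\mu$, one for each point of $\R^d$. In Section~\ref{sec:target} we take finite sums of Newtonian kernels as multipliers for these conditions. For such a multiplier the duality gap is a sum of three nonnegative terms, and no integration by parts is needed to see this. Evaluated at one competitor, this identity gives compactness. Evaluated at the minimizer, it shows that the minimizer is $\chi_{\{\psi>u\}}$, with $\psi$ subharmonic, and harmonic wherever the potential is positive. We never ask whether $\psi$ solves a dual problem, so $\partial U$ plays no role.

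In Section~\ref{sec:fractal} a penalized heat equation turns this minimizer into a weak solution. Since the domain is arbitrary, Theorem~\ref{thm:fractal}(i) follows by solving in $U\setminus F$. Gluing two solutions amounts to adding two time-integrated equations. In Section~\ref{sec:structure} we read Theorem~\ref{thm:structure} off the same function $\psi$, using the implicit function theorem.

Several ideas are inherited. Minimizing a superharmonic weight, identifying the minimizer through a dual variable, and using $\delta$ to bound that variable are due to \cite{CKK}. Deleting $F$ from the domain, restarting at time $T$, the harmonicity of the dual variable, measure-saturation and the use of Hopf's lemma are due to \cite{CKM}. The potential variable goes back to Duvaut \cite{Duv} and was applied to \eqref{eq:stefan} in \cite{KK}. Newtonian kernels are the classical test functions for quadrature domains \cite{Sak}, and penalization is standard for obstacle problems \cite{Fri}.

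\section{Preliminaries}\label{sec:prelim}

Let $\cN$ be the Newtonian kernel, with $\Delta\cN=\delta_0$, and let $p_t$ be the heat kernel of $\frac12\Delta$. We freely use maximum principles and interior estimates for the Laplace and heat equations. In particular, if $z$ and $\Delta z$ are bounded on $\R^d$, then $z\in C^1\cap W^{2,2}_{\rm loc}$, $\|\nabla z\|_\infty\leq C(\|z\|_\infty+\|\Delta z\|_\infty)$, and
\begin{equation}\label{eq:stampacchia}
\Delta z=0\quad\text{a.e. on }\{z=0\}
\end{equation}
by \cite[Lem.~7.7]{GT}. If $z$ also has compact support, then $z=\cN*\Delta z$ and $\int\Delta z=0$.

A \emph{datum} is a pair $(\mu,U)$ with $U$ bounded and open, $0\leq\mu\in L^\infty(\R^d)$, and $\{\mu>0\}=U$ up to a null set.

\begin{definition}\label{def:weak}
A function $0\leq\eta\in L^2((0,\infty);H^1(\R^d))$ is a weak solution of \eqref{eq:stefan} with datum $(\mu,U)$ if the sets $\{\eta(t,\cdot)>0\}$ are nonincreasing in $t$ and have union $U$, up to null sets, and
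\begin{equation}\label{eq:weak}
\iint\Big[(\eta-\chi_{\{\eta>0\}})\varphi_t-\tfrac12\nabla\eta\cdot\nabla\varphi\Big]=\int(\chi_U-\mu)\varphi(0,\cdot)
\end{equation}
for all $\varphi\in C_c^\infty([0,\infty)\times\R^d)$.
\end{definition}

This notion is unaffected by changing $U$ on a null set. Testing with products $\alpha(t)\zeta(x)$ shows that \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:integrated}
\eta(t)-\chi_{\{\eta(t)>0\}}=\mu-\chi_U+\tfrac12\Delta\int_0^t\eta(r)\,dr\quad\text{in }\mathcal D'(\R^d)
\end{equation}
for a.e.\ $t>0$.

\begin{lemma}[The potential variable]\label{lem:w}
A weak solution satisfies $\eta(t)\leq p_t*\mu$, and $\|\eta(t)\|_\infty$ decays exponentially. The potential $w(t,x)=\frac12\int_t^\infty\eta(r,x)\,dr$ is continuous on $[0,\infty)\times\R^d$. For $t>0$, $\eta$ has a representative that is smooth and positive in $\{w>0\}$ and zero elsewhere. For this representative, with $\eta(0)=\mu$, identity \eqref{eq:integrated} holds for every $t>0$, and for every $t\geq0$
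\begin{equation}\label{eq:elliptic}
\{w(t)>0\}=\{s>t\},\qquad \Delta w(t)=\chi_{\{t<s<\infty\}}-\eta(t).
\end{equation}
\end{lemma}

\begin{proof}
By monotonicity, $\chi_{\{\eta>0\}}=\chi_{\{t<\sigma(x)\}}$ a.e.\ for a measurable $\sigma$ with $\{\sigma>0\}=U$ a.e. Then \eqref{eq:weak} reads
\[
\iint\big(\eta\varphi_t-\tfrac12\nabla\eta\cdot\nabla\varphi\big)+\int\mu\varphi(0,\cdot)=\int_{\{0<\sigma<\infty\}}\varphi(\sigma(x),x)\,dx .
\]
Thus $\eta$ is subcaloric with initial value $\mu$. It therefore lies below the Dirichlet heat flow of $\mu$ in a ball containing $\overline U$, which gives both bounds.

Letting $t\to\infty$ in \eqref{eq:integrated} gives $\Delta w(0)=\chi_{\{0<\sigma<\infty\}}-\mu$. Substituting this back gives $\Delta w(t)=\chi_{\{t<\sigma<\infty\}}-\eta(t)$ for a.e.\ $t$. So $w$, $w_t$ and $\Delta w$ are bounded, and $w$ is Lipschitz.

For a.e.\ $x$ we have $w(t,x)>0$ exactly when $t<\sigma(x)$. Hence $\{w>0\}=\{\eta>0\}$ a.e., and in the open set $\{w>0\}$ equation \eqref{eq:weak} is the heat equation. There $\eta$ is smooth and a.e.\ positive, hence positive by the strong minimum principle. Set $\eta=0$ elsewhere. Then $\{w(t)>0\}=\{s>t\}$, and $s=\sigma$ a.e. Finally, $\eta(t,x)$ and $\chi_{\{t<s(x)\}}$ are bounded and right-continuous in $t>0$ for each $x$, so the identities extend to every $t>0$.
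\end{proof}

We always use this representative. By \eqref{eq:elliptic},
\begin{equation}\label{eq:obstacle}
w_t-\tfrac12\Delta w=-\tfrac12\chi_\Sigma\chi_{\{w>0\}},\qquad w(0)=\cN*(\chi_\Sigma-\mu).
\end{equation}
The right side of the equation is nonincreasing in $w$. Testing the difference of two such equations with the difference of the solutions shows that \emph{$\mu$ and the a.e.\ class of $\chi_\Sigma$ determine $\eta$}.

We now restate the constraint of \eqref{eq:primal}. Put $v_\nu=\cN*(\nu-\mu)$ and
\[
\cA(\mu,U)=\{\nu:\ 0\leq\nu\leq\chi_U,\quad v_\nu\geq0\text{ in }U,\quad v_\nu=0\text{ on }\R^d\setminus U\}.
\]
We say that $(\mu,U)$ \emph{has slack} if some $\nu_0\in\cA(\mu,U)$ satisfies $\nu_0\leq1-\delta$ for some $\delta>0$. This holds for every $U$ when $\mu\leq1-\delta$, since we may take $\nu_0=\mu$.

\begin{lemma}[Brownian targets]\label{lem:brownian}
Let $0\leq\nu\leq\chi_U$. If $\mu\lesh\nu$ with respect to $U$, then $v_\nu\geq0$ in $\R^d$ and $v_\nu=0$ a.e.\ outside $U$. If $U$ is Lipschitz, then $\mu\lesh\nu$ with respect to $U$ if and only if $\nu\in\cA(\mu,U)$.
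\end{lemma}

\begin{proof}
For $g\in C_c^\infty(\R^d)$, It\^o's formula gives
\[
\int g\,v_\nu=\int(\cN*g)(\nu-\mu)=\tfrac12\,\mathbb E\int_0^\tau g(W_t)\,dt .
\]
So $2v_\nu$ is the density of the occupation measure before time $\tau$, which is carried by $U$. If $U=(\overline U)^\circ$, in particular if $U$ is Lipschitz, continuity gives $v_\nu=0$ everywhere outside $U$.

For the converse, let $G_U$ be the Green operator of $U$. Rost's theorem \cite{Rost}, applied to Brownian motion killed at $\tau^U$, states that if $G_U\nu\leq G_U\mu$, then for $W_0\sim\mu$ some stopping time $\tau$ gives $W_\tau$ the law $\nu$ on the event $\{\tau<\tau^U\}$. For $\nu\in\cA(\mu,U)$ we have $G_U(\mu-\nu)=v_\nu\geq0$, so the theorem applies. Since $\int(\nu-\mu)=\int\Delta v_\nu=0$, the event has full measure.
\end{proof}

Rost's theorem serves only to match $\cA(\mu,U)$ with the definition of $\cP(\mu,u)$. It is not used for Theorem~\ref{thm:fractal}.

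\section{The optimal target in an arbitrary open set}\label{sec:target}

Subharmonic functions are taken to be upper semicontinuous and locally integrable. We begin with the ``no flat spots'' theorem of Frank and Lieb \cite{FL} (see also \cite{APR}). In the form we need, it follows from a standard growth argument.

\begin{lemma}[No flat spots]\label{lem:flat}
If $\psi$ is subharmonic in $U$ and $u\in C^2(U)$ satisfies $\Delta u<0$, then $|\{\psi=u\}|=0$.
\end{lemma}

\begin{proof}
Let $f=\psi-u$. By Lebesgue's density theorem, it suffices to rule out a point $x$ at which $f(x)=0$ and $\{f>0\}$ has density zero. Given such a point, put $M(r)=\sup_{B_r(x)}f^+$. The submean inequality for $f^+$ gives, for all small $r$,
\[
M(r)\leq\frac{|B_{2r}(x)\cap\{f>0\}|}{|B_r|}\,M(2r)\leq\frac18M(2r).
\]
Hence $M(r)=O(r^3)$. But $f-c|\cdot-x|^2$ is subharmonic near $x$ for some $c>0$, and it vanishes at $x$. So $M(r)\geq\frac{cd}{d+2}r^2$ for small $r$, a contradiction.
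\end{proof}

The next proposition is the core of the paper. It uses two textbook results.
\begin{itemize}
\item \emph{Minimax} \cite{Fan}. Let $K$ be a compact convex set in a Hausdorff topological vector space and $\cC$ a convex set. If $L:K\times\cC\to\R$ is affine in each variable and continuous in the first, then $\min_K\sup_\cC L=\sup_\cC\min_KL$.
\item \emph{Compactness} \cite[Thm.~4.1.9]{Hor}. A sequence of subharmonic functions on a connected open set that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function.
\end{itemize}

\begin{proposition}[Structure of the optimal target]\label{prop:target}
Let $(\mu,U)$ be a datum with slack, and let $u\in C^2(U)$ be bounded with $\Delta u<0$. Then $\int u\nu$ has a unique minimizer $\nu$ in $\cA(\mu,U)$. There is a subharmonic function $\psi$ in $U$, harmonic in $\{v_\nu>0\}$, such that
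\[
\nu=\chi_{U\setminus O}\quad\text{a.e.,}\qquad\text{where $O$ is the open set }\{x\in U:\psi(x)<u(x)\}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the gap identity.} Let $K=\{0\leq\nu\leq\chi_U\}$, a weak-$*$ compact subset of $L^\infty(U)$. Let $\cC$ be the convex cone of finite sums
\[
\psi=\sum_ia_i\,\cN(\cdot-y_i),\qquad y_i\in\R^d,\quad a_i\in\R,\quad a_i\geq0\text{ whenever }y_i\in U.
\]
Each such $\psi$ is integrable and subharmonic in $U$, and $\int\psi(\nu-\mu)=\sum_ia_iv_\nu(y_i)$. Define
\[
L(\nu,\psi)=\int u\nu-\int\psi(\nu-\mu),\qquad J(\psi)=\int_U(\psi-u)^+-\int\psi\mu .
\]
Then $\sup_\cC L(\nu,\cdot)$ equals $\int u\nu$ if $\nu\in\cA(\mu,U)$ and $+\infty$ otherwise, while $\min_KL(\cdot,\psi)=-J(\psi)$. By the minimax theorem, the minimum $m$ of $\int u\nu$ over $\cA(\mu,U)$ is attained, and there are $\psi_n\in\cC$ with $J(\psi_n)\to-m$. For any $\nu\in\cA(\mu,U)$, rearranging terms gives
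\begin{equation}\label{eq:gap}
\int u\nu+J(\psi_n)=\int_U(\psi_n-u)^+(1-\nu)+\int_U(\psi_n-u)^-\nu+\int_Uv_\nu\,d(\Delta\psi_n).
\end{equation}
The last integral is the finite sum $\sum_{y_i\in U}a_iv_\nu(y_i)$. All three terms on the right are nonnegative.

\smallskip\noindent
\textbf{Step 2: compactness.} Let $\nu_0\leq1-\delta$ belong to $\cA(\mu,U)$. Replacing it by $(1-\theta)\nu_0+\theta\mu$ for small $\theta>0$, and $\delta$ by $\delta/2$, we may assume that $\nu_0>0$ a.e.\ in $U$. Taking $\nu=\nu_0$ in \eqref{eq:gap} gives
\[
\delta\int_U(\psi_n-u)^++\int_U(\psi_n-u)^-\nu_0\leq C .
\]
By the first term and the submean inequality, the $\psi_n$ are locally uniformly bounded above. By the second, no subsequence tends uniformly to $-\infty$ on a ball. Applying compactness in each component of $U$, we find a subsequence converging in $L^1_{\rm loc}(U)$ and a.e.\ to a subharmonic $\psi$.

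\smallskip\noindent
\textbf{Step 3: complementarity.} Let $\nu$ be any minimizer. The left side of \eqref{eq:gap} tends to zero, and so does each term on the right. By Fatou's lemma, $\nu=1$ a.e.\ on $\{\psi>u\}$ and $\nu=0$ a.e.\ on $O$. Lemma~\ref{lem:flat} now gives $\nu=\chi_{U\setminus O}$ a.e., which also proves uniqueness. The set $O$ is open because $\psi$ is upper semicontinuous. Finally, any $\zeta\in C_c^\infty(\{v_\nu>0\})$ satisfies $|\zeta|\leq Cv_\nu$, so
\[
\int\psi\,\Delta\zeta=\lim_{n\to\infty}\int\zeta\,d(\Delta\psi_n)=0 .
\]
Thus $\psi$ is harmonic in $\{v_\nu>0\}$.
\end{proof}

\section{Programmed fractal freezing}\label{sec:fractal}

\subsection{Existence of weak solutions}
We first show that a target of the form just found is the transition zone of a solution. The openness of $O$ is what keeps its points from freezing.

\begin{proposition}[From a target to a solution]\label{prop:solution}
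Let $(\mu,U)$ be a datum with $|\{\mu=1\}|=0$. Let $O\subset U$ be open, and suppose that $\nu=\chi_{U\setminus O}\in\cA(\mu,U)$. Then there is a weak solution with $\chi_\Sigma=\nu$ a.e.\ and $\{s>0\}=\{v_\nu>0\}\subset U$.
\end{proposition}

\begin{proof}
Write $v=v_\nu$. Since $\Delta v=\nu-\mu\neq0$ a.e.\ in $U$, \eqref{eq:stampacchia} shows that $v>0$ a.e.\ in $U$.

\smallskip\noindent
\textbf{Step 1: penalization.} Let $\beta_\e$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-\e]$ and to $1$ on $[0,\infty)$. On $\R^d$ we solve
\begin{equation}\label{eq:penalized}
\partial_t\eta_\e-\tfrac12\Delta\eta_\e=-\tfrac12\nu\beta_\e'(w_\e)\eta_\e,\qquad w_\e=v-\tfrac12\int_0^t\eta_\e,\qquad\eta_\e(0)=\mu .
\end{equation}
Duhamel's formula and a contraction in $L^\infty$ give a local solution. The coefficient $\nu\beta_\e'(w_\e)$ is bounded and nonnegative, so $0\leq\eta_\e(t)\leq p_t*\mu$. The solution is therefore global, and the energy estimate gives $\iint|\nabla\eta_\e|^2\leq\int\mu^2$.

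The right side of the equation in \eqref{eq:penalized} is $\partial_t[\nu\beta_\e(w_\e)]$. Integrating in time, and using $\beta_\e(v)=1$ and $\Delta v=\nu-\mu$, we get
\begin{equation}\label{eq:penalized-elliptic}
\Delta w_\e=\nu\beta_\e(w_\e)-\eta_\e .
\end{equation}
Thus $w_\e(t)$ is superharmonic where it is below $-\e$. As it tends to zero at infinity, $-\e\leq w_\e\leq v$. Both $\partial_tw_\e$ and $\Delta w_\e$ are bounded independently of $\e$, so the $w_\e$ are uniformly Lipschitz. Along a sequence $\e\to0$, $w_\e\to w$ locally uniformly and $\eta_\e\to\eta$ weakly-$*$, where
\[
0\leq w=v-\tfrac12\int_0^t\eta,\qquad 0\leq\eta(t)\leq p_t*\mu .
\]
It follows that $\eta=0$ a.e.\ on $\{w=0\}$, and in particular outside $U$. The energy bound and Poincar\'e's inequality give $\eta\in L^2((0,\infty);H^1(\R^d))$. Passing to the limit in \eqref{eq:penalized-elliptic} on the open set $\{w>0\}$, and using \eqref{eq:stampacchia} on its complement, we obtain
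\begin{equation}\label{eq:limit}
\Delta w=\nu\chi_{\{w>0\}}-\eta .
\end{equation}

\smallskip\noindent
\textbf{Step 2: the water region.} If $w(t_0,x_0)>0$, then by monotonicity $w>0$ on $[0,t_0]\times\overline B$ for some ball $B\subset U$ about $x_0$. For small $\e$, $\eta_\e$ is caloric in this cylinder, so it lies above the Dirichlet heat flow of $\mu$ in $B$. That flow is positive and independent of $\e$. Hence $\{\eta>0\}=\{w>0\}$ a.e. In particular, the sets $\{\eta(t)>0\}$ are nonincreasing, and their union is $\{v>0\}=U$ up to a null set.

By \eqref{eq:limit}, $w$ is caloric in $(0,\infty)\times O$. Its initial value is positive a.e., so $w>0$ there by the strong minimum principle. Therefore $\nu\chi_{\{w>0\}}=\chi_{\{\eta>0\}}-\chi_O$ a.e., and \eqref{eq:limit} becomes
\[
\eta(t)-\chi_{\{\eta(t)>0\}}=-\chi_O-\Delta w(t)=\mu-\chi_U+\tfrac12\Delta\int_0^t\eta .
\]
This is \eqref{eq:integrated}, so $\eta$ is a weak solution.

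By \eqref{eq:limit}, the monotone limit $w(\infty)$ is subharmonic. It has compact support, so it vanishes. Thus $w$ is the potential variable of $\eta$, and \eqref{eq:elliptic} at $t=0$ gives the remaining claims.
\end{proof}

Combining Propositions~\ref{prop:target} and~\ref{prop:solution}, with $u=-|x|^2$, gives the following.

\begin{corollary}[Existence in arbitrary open sets]\label{cor:existence}
Every datum $(\mu,U)$ with slack and $|\{\mu=1\}|=0$ has a weak solution with $\{s>0\}\subset U$.
\end{corollary}

\subsection{Freezing at a prescribed time}

\begin{proof}[Proof of Theorem~\ref{thm:fractal}]
(i) The datum $(\mu,U\setminus F)$ has slack, so it has a weak solution with $\{s>0\}\subset U\setminus F$. Since $F$ is null, this is also a weak solution with datum $(\mu,U)$.

\smallskip
(ii) Let $w_0$ be the potential of $\eta_0$, and put $\mu_1=\eta_0(T)$ and $U_1=\{\mu_1>0\}=\{w_0(T)>0\}$. By Lemma~\ref{lem:w}, $U_1$ is bounded and open, and $\mu_1\leq p_T*\mu$. If $\mu\leq1$, then $\sup p_T*\mu<1$ because $\mu$ has compact support. Otherwise $\int\mu\leq(1-\delta)|U|$ and $T>T_0$ give $p_T*\mu\leq(2\pi T)^{-d/2}|U|<1$. In both cases $\sup\mu_1<1$.

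As in (i), the datum $(\mu_1,U_1)$ has a weak solution $\eta_1$ whose potential satisfies $\{w_1(0)>0\}\subset U_1\setminus F$. Define
\[
\eta(t)=\begin{cases}\eta_0(t),&t<T,\\ \eta_1(t-T),&t\geq T.\end{cases}
\]
The positivity sets of $\eta$ are nonincreasing. For $t>T$, adding \eqref{eq:integrated} for $\eta_0$ at time $T$ to \eqref{eq:integrated} for $\eta_1$ at time $t-T$ gives \eqref{eq:integrated} for $\eta$. Hence $\eta$ is a weak solution. Its potential is
\[
w(t)=w_0(t)-w_0(T)+w_1(0),\qquad0\leq t\leq T.
\]
Now $w_0(\cdot,x)$ is strictly decreasing as long as it is positive, and $w_1(0)$ vanishes wherever $w_0(T)$ does. So $\{w(t)>0\}=\{w_0(t)>0\}$ for $t<T$, and the canonical representatives of $\eta$ and $\eta_0$ agree for these times. For $x\in F$ we have $w(t,x)>0$ when $t<T$, and $w(T,x)=w_1(0,x)=0$. That is, $s(x)=T$.

\smallskip
(iii) Let $\nu_0\leq(1-\delta)\chi_U$ be as in Definition~\ref{def:S}, and put $U'=U\cup\{v_{\nu_0}>0\}$. By Lemma~\ref{lem:brownian}, $U'$ is a bounded open set with $|U'\setminus U|=0$, and $(\mu,U')$ has slack. Corollary~\ref{cor:existence} therefore provides a weak solution $\eta_0$. Integrating \eqref{eq:integrated} over $\R^d$ gives
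\[
|\{\eta_0(T)>0\}|=|U|-\int\mu+\int\eta_0(T)\geq\delta|U|>0 .
\]
So the open set $U\cap\{\eta_0(T)>0\}$ is nonempty. It contains a compact null set $F$ of dimension $d$: take a point together with Cantor sets that shrink to it and whose dimensions increase to $d$. Now apply (ii).
\end{proof}

\begin{remark}
Definition~\ref{def:weak} asks that $\{s>0\}\subset U$ up to a null set. The inclusion is exact in (i), and in (ii) whenever it is exact for $\eta_0$. It is exact in (iii) if $\mu\leq1-\delta$ or $U=(\overline U)^\circ$, since we may then take $U'=U$.
\end{remark}

\begin{remark}\label{rem:T0}
If a weak solution $\eta$ agrees with $\eta_0$ before time $T$, then $w(T)-w(0)=w_0(T)-w_0(0)$, and \eqref{eq:elliptic} gives $\Delta w(T)\leq1-\eta_0(T)$. So $w(T)>0$ on the open set $\{\eta_0(T)>1\}$, and none of its points can freeze at time $T$. This set is nonempty for small $T$ if $\mu\geq2$ on a ball. Parabolic scaling preserves $\|\mu\|_\infty$ and dilates $T$, so $T_0$ has to depend on $U$.
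\end{remark}

\section{The transition zone of maximal solutions}\label{sec:structure}

Proposition~\ref{prop:target} locates $\Sigma$ only up to a null set. The following lemma converts this into pointwise information. The statement is that of \cite[Lem.~5.2]{CKM}, and the proof of (i) is Caffarelli's nondegeneracy argument \cite{Caf} on one late time slice.

\begin{lemma}[Measure-saturation]\label{lem:saturation}
For any weak solution and any open $V\subset U$:
\begin{enumerate}
\item[(i)] if $V\subset\{s>0\}$ and $|V\setminus\Sigma|=0$, then $V\subset\Sigma$;
\item[(ii)] if $|V\cap\Sigma|=0$, then $s=\infty$ on $V$.
\end{enumerate}
Also, if $\{s>0\}\subset U$, then every ball centered on $\partial U$ meets $\Sigma$ in positive measure.
\end{lemma}

\begin{proof}
(i) Let $\overline{B_r(x)}\subset V$, and take $t$ so large that $\eta(t)\leq\frac12$ and $w(t)<r^2/(4d)$ everywhere. By \eqref{eq:elliptic}, the function $w(t)-|\cdot-x|^2/(4d)$ is subharmonic in $D=B_r(x)\cap\{w(t)>0\}$. It is nonpositive on $\partial D$, hence in $D$. So $x\notin D$, which means $s(x)\leq t$.

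(ii) By \eqref{eq:obstacle}, $w$ is caloric in $(0,\infty)\times V$, and $w(0)>0$ a.e.\ in $V$. The strong minimum principle gives $w>0$ in $(0,\infty)\times V$.

If the last claim failed for some ball, $w(0)\geq0$ would be superharmonic in it and zero at its center. It would then vanish in the whole ball, although it is positive a.e.\ in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:brownian}, the competitors in $\cP(\mu,u)$ are the elements of $\cA(\mu,U)$, and $(\mu,U)$ has slack. Let $\nu$, $\psi$ and $O$ be given by Proposition~\ref{prop:target}. Proposition~\ref{prop:solution} provides a weak solution with $\chi_\Sigma=\nu$ a.e., and by \eqref{eq:obstacle} there is only one. This is the maximal solution, and it is measure-saturated by Lemma~\ref{lem:saturation}.

Put $E=\{s>0\}=\{v_\nu>0\}\subset U$ and $f=\psi-u$. In $E$ the function $\psi$ is harmonic, so $f$ is smooth there and $\Delta f>0$. Since $\Sigma=U\setminus O$ a.e., Lemma~\ref{lem:saturation} gives $O\subset\{s=\infty\}$ and $E\setminus\overline O\subset\Sigma$. Both $O$ and $E\setminus\overline O$ are open, so
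\begin{equation}\label{eq:inclusion}
A:=\Sigma\setminus\Sigma^\circ\subset E\cap\partial\Sigma\subset E\cap\partial O\subset E\cap\{f=0\}.
\end{equation}
Because $\Delta f>0$, the last set is covered by the $d+1$ smooth hypersurfaces
\[
\{f=0,\ \nabla f\neq0\},\qquad\{\partial_if=0,\ \partial_i^2f>0\},\quad i=1,\dots,d .
\]
This proves the bound $d-1$. Moreover $\partial\Sigma\subset\partial U\cup(U\setminus E)\cup(E\cap\partial\Sigma)$, and all three sets are null.

Next, $\nabla f=0$ on $A$. Otherwise some $x\in A$ would lie on the boundary of a ball $B\subset O$. At the time $T=s(x)$, the function $w(T)$ is positive and superharmonic in $B$, by \eqref{eq:elliptic}. It is also $C^1$ and attains its minimum $0$ at $x$, so $\nabla w(T,x)=0$. This contradicts Hopf's lemma.

Now let $u$ be analytic, so that $f$ is analytic in $E$. Fix $x\in A$, and order the coordinates so that $\partial_d^2f(x)>0$. By the analytic implicit function theorem, $x$ lies in an open box $R\times I\subset E$ in which $\partial_d^2f>0$ and $\{\partial_df=0\}$ is the graph of an analytic function $h:R\to I$. The function
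\[
g(y)=f(y,h(y))=\min_{z\in I}f(y,z)
\]
is analytic on $R\subset\R^{d-1}$. It is not identically zero, because $x\in\partial O$ and so $f$ takes negative values in the box. Each zero of $g$ therefore lies on one of the countably many hypersurfaces $\{\partial^\alpha g=0,\ \nabla\partial^\alpha g\neq0\}$ of $R$, and $\dimH\{g=0\}\leq d-2$. (For $d=1$, $R$ is a point and $\{g=0\}$ is empty.) Since $f$ and $\nabla f$ vanish on $A$, the part of $A$ in the box lies in the graph of $h$ over $\{g=0\}$. Countably many such boxes cover $A$, and so $\dimH A\leq d-2$.
\end{proof}

\end{document}
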